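\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\NN}{\mathbb N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calG}{\mathcal G}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calM}{\mathcal M}
\newcommand{\In}{\mathrm{In}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\tgt}{\operatorname{tgt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-symmetric freeness is undecidable]{Non-symmetric freeness is undecidable for Koszul operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

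\begin{abstract}
Over any field, no algorithm decides whether a symmetric operad is free as a non-symmetric operad, even when the operad is binary, quadratic and given with a Poincar\'e--Birkhoff--Witt basis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The multilinear operations of a given kind of algebra can be substituted into one another, and their variables can be permuted. These two structures make up a symmetric operad $\calP$. Keeping only the substitutions on consecutive variables gives a non-symmetric operad $U\calP$. An identity of $\calP$ may or may not survive as a relation of $U\calP$. Associativity does. The Jacobi identity does not: it expresses $[[x_1,x_3],x_2]$ in terms of $[[x_1,x_2],x_3]$ and $[x_1,[x_2,x_3]]$, and leaves these two composites independent. When no relation survives in any arity, $U\calP$ is free and is its own minimal model.

This happens for the Lie operad, by a theorem of Salvatore and Tauraso \cite{ST}. Bergeron and Livernet \cite{BL} proved it for the pre-Lie operad, and pointed to the general problem of recognizing the symmetric operads $\calP$ for which $U\calP$ is free. Dotsenko \cite{Dot} found a sufficient condition covering both examples: it is enough that the leading terms of a Gr\"obner basis be prime, in the sense recalled below. Alm and Petersen \cite{AP} and Dupont and Vallette \cite{DV} proved freeness for the gravity operad, in connection with Brown's moduli spaces.

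The Lie and pre-Lie operads are binary and quadratic, and they have a quadratic Gr\"obner basis, or equivalently a Poincar\'e--Birkhoff--Witt (PBW) basis. For such an operad, normal forms, dimensions and the symmetric minimal model can all be read from the relations in arity $3$. One could hope that, at least in this class, Dotsenko's condition extends to a complete test.

\medskip

We show that there is no such test. To every two-counter machine we attach a binary quadratic PBW operad, defined over the integers, whose underlying non-symmetric operad is free if and only if the machine runs forever. The equivalence holds over every field. These operads are Koszul, their Koszul duals vanish in arity $4$, and all their partial compositions are injective. It follows that the arity of the first non-symmetric relation has no computable bound in terms of the number of generators. We also obtain an operad which is free in characteristic $0$ and has its first relation in arity $p+1$ in characteristic $p$.

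The closest earlier undecidability results are those of Anick \cite{An} on quadratic algebras, of Piontkovski \cite{Pi} on generating series of quadratic operads, and of Ivanov-Pogodaev and Malev \cite{IM}, who simulate a Turing machine in an algebra with a finite Gr\"obner basis. We borrow from the last paper the classical idea of a head moved by the relations. Rewriting words in place is not available here, because a quadratic relation involving only two of the three bracketings of three variables already gives a relation of $U\calP$. Every relation therefore has to change the shape of a tree in all possible ways. We deal with this by storing the data in the multiset of labels carried by the leaves. The head imposes the same linear recurrence on every binary tree, and the first relation of $U\calP$ comes from the first non-zero solution of that recurrence.

\section{Free operads and prime trees}\label{S:prime}

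This section fixes notation and gives a homological condition for freeness. The ground field $\kk$ is arbitrary and $[n]=\{1,\dots,n\}$. Operads have finite-dimensional components, with $\calP(0)=0$ and $\calP(1)=\kk$. The components of a symmetric operad are indexed by finite sets.

An {\sl $I$-tree} is a rooted non-planar tree whose leaves are indexed by $I$ and whose vertices have at least two inputs. Its {\sl legs} are the leaves and the root leg. The {\sl ports} of a vertex $v$ are its set of inputs $\In(v)$ together with its output, denoted by $0$. The {\sl leaf set} of a vertex or of an edge is the set of leaves whose path to the root passes through it. The free symmetric operad $F(X)$ is spanned by {\sl monomials}, that is, trees with vertices decorated by basis elements of $X$.

\begin{defi}
An element of a non-symmetric operad is {\sl decomposable} if it is a sum of composites $a\circ_i b$ with $a$ and $b$ of arity at least $2$. Choose a complement $W(m)$ to the decomposables in each arity $m\ge2$. The free non-symmetric operad on $W$ maps onto the given one. We call the operad {\sl free up to arity $n$} if this map is bijective in arities at most $n$. By counting dimensions, this does not depend on $W$. An operad is free if and only if it is free up to every arity.
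\end{defi}

\begin{defi}\label{D:G}
Let $V$ be concentrated in arity $2$ and $R$ in arity $3$, let $\rho:R\to F(V)$ be equivariant, and put $\calP=F(V)/(\rho(R))$. We denote by $\calG$ the differential graded operad $F(V\oplus R)$, with $V$ in degree $0$, $R$ in degree $1$ and $d|_R=\rho$. Thus $H_0(\calG)=\calP$.

Let $\calF$ be a family of subsets of $[n]$. A tree {\sl avoids} $\calF$ if none of its internal edges has its leaf set in $\calF$. The differential never removes an edge, so the monomials which do not avoid $\calF$ span a subcomplex of $\calG(n)$. The quotient is denoted by $\calG^{\calF}(n)$. Following \cite{ST,Dot}, a tree is {\sl prime} if it avoids the family $\calI$ of intervals.
\end{defi}

The first part of the next proposition is a form of the usual homological test for freeness; compare \cite{AP,DV}.

\begin{prop}\label{P:crit}
With the notation above, the following hold.
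\begin{itemize}
\item[(i)] If $H_1(\calG^{\calI}(m))=0$ for $2\le m\le n$, then $U\calP$ is free up to arity $n$.
\item[(ii)] Let $J\subset[n]$ with $2\le|J|<n$. If $H_1(\calG^{\{J\}}(n))=0$, then the composition $\calP([n]/J)\otimes\calP(J)\to\calP(n)$ is injective.
\end{itemize}
\end{prop}

\begin{proof}
(i) Cut a monomial along all the internal edges whose leaf set is an interval. This writes it uniquely as a non-symmetric composite of prime monomials. Hence the graded operad $U\calG$ is free on the span $X$ of the prime monomials of arity at least $2$. The complex $\calG^{\calI}$ is $X$ with the differential $\bar d$ obtained from $d$ by dropping the decomposable terms. Moreover $U\calP$ is the quotient of $U\calG_0$ by the non-symmetric ideal $(dX_1)$.

Write $X_1=Z\oplus Y$ with $Z=\ker\bar d$, and $X_0=\bar dY\oplus W$. The space $dY\oplus W$ is a complement to the decomposables of $U\calG_0$, so it generates $U\calG_0$ freely. Therefore $U\calG_0/(dY)$ is free on $W$.

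It remains to see that $(dX_1)=(dY)$ in each arity $m\le n$, which we do by induction on $m$. Let $z\in Z(m)$. By assumption there is $y\in X_2(m)$ such that $dy=z+z'$ with $z'$ decomposable. Then $dz=-dz'$ belongs to the ideal generated by the spaces $dX_1(m')$ with $m'<m$, and hence to $(dY)$.

(ii) The kernel of $\calG(n)\to\calG^{\{J\}}(n)$ is $\calG([n]/J)\otimes\calG(J)$. The claim follows from the long exact sequence in homology.
\end{proof}

We use one special case of the theory of Gr\"obner bases for shuffle operads, which is valid over any field. An order on monomials is {\sl admissible} if shuffle compositions are increasing in each argument. The path-lexicographic order of \cite{DK} is an example. Each internal edge of a monomial determines a {\sl quadratic divisor}, formed by its two endpoints.

\begin{theo}[{\cite{DK,Hof}, see also \cite{BD}}]\label{T:GB}
Fix an admissible order and a spanning family of the relations of a binary quadratic operad $\calP$. Suppose that their leading monomials are pairwise distinct, and that no monomial with three vertices has both quadratic divisors among them. Then the family is a Gr\"obner basis. The monomials having no leading monomial as a divisor form a PBW basis of $\calP$. The operad $\calP$ is Koszul, and $\calP^!(n)=0$ for $n\ge4$.
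\end{theo}

\section{The operad of a linear recurrence}\label{S:operad}

We attach an operad $\calP_\theta$ to each linear recurrence $\theta$ on an orthant. A weight on monomials then shows that $\calP_\theta$ has a PBW basis.

\begin{defi}
A {\sl recurrence} $\theta$ consists of a non-empty finite set $\Lambda$ of {\sl labels}, finite-dimensional spaces $L$ and $L'$ with fixed bases, and a linear map $\theta_S:L^\Lambda\to L'$ for every $S\subseteq\Lambda$. Let $\Delta_N\subset\NN^\Lambda$ be the set of vectors whose coordinates add up to $N$, and let $\eps_s$ be the unit vector indexed by $s$. A {\sl solution of level $N$} is a map $\gamma:\Delta_N\to L$ such that
\begin{equation}\label{E:rec}
\theta_{\supp m}\Big(\big(\gamma(m+\eps_s)\big)_{s\in\Lambda}\Big)=0\qquad\text{for all } m\in\Delta_{N-1}.
\end{equation}
\end{defi}

The equations depend only on the face of the orthant containing $m$. In our operad, this face is reported to a distinguished vertex by signals travelling along the tree.

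\begin{defi}
Take three new symbols: two {\sl marks} $\alpha,\omega$, and $\top$. An {\sl inner signal} is a subset of $\Lambda\sqcup\{\alpha,\omega\}$. A {\sl terminal signal} is a label, a mark or $\top$. We distinguish the terminal signal $s$ from the inner signal $\{s\}$. The {\sl content} of an inner signal is the set itself, that of a label or mark $s$ is $\{s\}$, and that of $\top$ is empty.

We consider assignments $\sigma$ of signals to some of the ports of a vertex, always subject to three rules:
\begin{itemize}
\item the output is not assigned a label or a mark;
\item no input is assigned $\top$;
\item each mark lies in the content of at most one port.
\end{itemize}
The union of the contents is an inner signal, denoted by $\|\sigma\|$. A {\sl frame} is an assignment on all the ports such that $\alpha,\omega\in\|\sigma\|$. We put $S(\sigma)=\|\sigma\|\cap\Lambda$. A port is {\sl inner} if its signal is inner. If $\sigma(j)$ is a label, then $\sigma[j\gets s]$ is the frame obtained by changing it to the label $s$.
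\end{defi}

\begin{defi}\label{D:V}
The space $V$ of binary generators is the direct sum of the following pieces.

For each assignment $\sigma$ on exactly two of the three ports there is one generator $r_\sigma$, called a {\sl relay}. It {\sl receives} the signals of $\sigma$ on these two ports and {\sl emits} $\|\sigma\|$ on the third.

For each frame $\sigma$ and each inner port $e$ of $\sigma$ there are spaces of {\sl tests}:
\begin{itemize}
\item a copy $t_{\sigma,e,e'}(L^\Lambda)$ of $L^\Lambda$, for every inner port $e'\ne e$;
\item a copy $x_{\sigma,e,j,s}(L)$ of $L$, for every port $j$ with $\sigma(j)\in\Lambda$ and every $s\in\Lambda$;
\item a copy $g_{\sigma,e}(L')$ of $L'$;
\item a copy $a_\sigma(L^\Lambda)$ of $L^\Lambda$, if the two other signals are $\top$ and a mark.
\end{itemize}
A test receives the signals of $\sigma$ on all three ports. A bijection between sets of inputs acts on $V$ by renaming the ports.
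\end{defi}

For a frame $\sigma$ with two inputs, an inner port $e$ and $c=(c_s)_{s\in\Lambda}\in L^\Lambda$, put
\begin{equation}\label{E:D}
\begin{split}
D_{\sigma,e}(c)={}&\sum_{e'}\big(t_{\sigma,e,e'}(c)-t_{\sigma,e',e}(c)\big)\\
&+\sum_{j,s}\big(x_{\sigma,e,j,s}(c_s)-x_{\sigma[j\gets s],e,j,\sigma(j)}(c_s)\big)\\
&+g_{\sigma,e}\big(\theta_{S(\sigma)}(c)\big)+a_\sigma(c).
\end{split}
\end{equation}
The indices range as in Definition~\ref{D:V}, and the last term is omitted when it is not defined. The tests $t$ will transport $c$ along the tree, the tests $x$ will exchange labels, and the tests $g$ will impose the recurrence. The tests $a$, called {\sl anchors}, will produce the non-symmetric relations.

\begin{defi}
Let $R$ be the direct sum of one copy of $L^\Lambda$ for each frame $\sigma$ with three inputs. Its elements are written $(\sigma,c)$. A vertex decorated by $(\sigma,c)$ receives the signals of $\sigma$ on its four ports.

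Let $K$ be one of the six pairs of ports of $\sigma$. Split the vertex into two binary vertices joined by an edge $e$, the first carrying the ports in $K$ and the second carrying the other two. Decorate the first by the relay $r_{\sigma|_K}$, which emits $\|\sigma|_K\|$ along $e$. This signal and the two remaining signals of $\sigma$ form a frame $\sigma^K$ at the second vertex, which we decorate by $D_{\sigma^K,e}(c)$. Call the result $\rho_K(\sigma,c)$. We define
\[
\rho(\sigma,c)=\sum_K\rho_K(\sigma,c),\qquad \calP_\theta=F(V)/(\rho(R)).
\]
\end{defi}

The map $\rho$ is equivariant, so $\calP_\theta$ is a finitely generated binary quadratic symmetric operad.

\begin{prop}\label{P:PBW}
The relations $\rho(\sigma,c)$, where $c$ runs through the basis of $L^\Lambda$, satisfy the assumptions of Theorem~\ref{T:GB}. Their leading monomials do not depend on the maps $\theta_S$, and each consists of one test and one relay.
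\end{prop}

\begin{proof}
Call a basis element of $V$ a {\sl pivot} in the following two cases:
\begin{itemize}
\item it is $t_{\sigma,e,e'}(c)$, where $e$ is an input whose content does not contain $\alpha$, and either $e'=0$ or $\sigma(0)=\top$;
\item it is $a_\sigma(c)$, with terminal signals $\top$ and $\alpha$ and inner port $e$.
\end{itemize}
In both cases $e$ is the {\sl pivot input}. For a monomial $T$ of arity $n$, let $w_i(T)$ be the number of pivot inputs on the path from the leaf $i$ to the root. We compare monomials of the same arity by the lexicographic order on $w(T)=(w_1(T),\dots,w_n(T))$, and break ties by the path-lexicographic order. This is a variant of the orders in \cite{Hof,DK}.

The order is admissible. Indeed, in a shuffle composite of $T'$ into the leaf $i$ of $T$, the other leaves of $T$ keep their weights, and the leaf $k$ of $T'$ gets the weight $w_i(T)+w_k(T')$. The leaves of $T'$ keep their relative order, and the smallest of them takes the place of $i$ among the leaves of $T$. So a lexicographic increase of $w(T)$ or of $w(T')$ increases the weight of the composite.

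Fix a relation $\rho(\sigma,c)$. Call an input of $\sigma$ {\sl good} if its content does not contain $\alpha$. At least two of the three inputs are good. Let $K=\{i,j\}$ be a pair of good inputs and let $k$ be the third input. Then $\rho_K(\sigma,c)$ contains exactly one monomial whose internal edge $e$ is a pivot input. Its test is
\[
\begin{cases}
t_{\sigma^K,e,0}(c)&\text{if $\sigma(0)$ is inner},\\
t_{\sigma^K,e,k}(c)&\text{if $\sigma(0)=\top$ and $\sigma(k)$ is inner},\\
a_{\sigma^K}(c)&\text{if $\sigma(0)=\top$ and $\sigma(k)=\alpha$}.
\end{cases}
\]
These cases are exhaustive, since $\sigma(0)=\top$ forces $\alpha$ into the content of $k$. This monomial has coefficient $1$ and weight $\eps_i+\eps_j$.

Every other monomial of $\rho(\sigma,c)$ has weight $0$, or weight $\eps_l$ for a good input $l$. Each good input lies in a pair of good inputs. Hence the leading monomial is the one displayed above for the lexicographically first pair $K$ of good inputs. It does not involve $\theta$, and it determines $\sigma$ and $c$.

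A leading monomial is thus a relay grafted on the pivot input of a pivot. A relay has one output, a pivot has one pivot input, and no generator is both. So two distinct edges with a common vertex cannot both give leading monomials.
\end{proof}

\section{Non-symmetric relations come from solutions}\label{S:main}

We now determine when $U\calP_\theta$ is free. Let $\calG$ be associated to the presentation of $\calP_\theta$ as in Definition~\ref{D:G}. We split $\calG$ into tensor products of complexes of length one, compute their cycles, and apply Proposition~\ref{P:crit}.

\begin{defi}
An internal edge of a monomial of $\calG$ is {\sl matched} if one end emits a signal and the other end receives that signal. A {\sl block} is a monomial with at least one vertex, all of whose internal edges are matched. The {\sl boundary} of a block records the signal on each leg and whether it is emitted or received, with one exception: for a terminal signal in $\Lambda$, it records only that the signal is a label. We denote by $B(I,\beta)$ the span of the blocks with set of leaves $I$ and boundary $\beta$.
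\end{defi}

A block with $k$ vertices has $k-1$ internal edges, and each of them has its own emitting relay. So at most one vertex is not a relay. If there is such a vertex, we call it the {\sl head}. In that case every leg receives its signal and every relay emits towards the head. In particular $B(I,\beta)$ is concentrated in degrees $0$ and $1$.

When $(\sigma,c)$ is replaced by a monomial of $\rho(\sigma,c)$, the new edge is matched. The four outer ports receive the same signals as before, except that one label may have become another label. Terminal signals are never emitted, so each old edge stays matched or stays unmatched. Hence $B(I,\beta)$ is a complex, and cutting along the unmatched edges gives an isomorphism of complexes
\begin{equation}\label{E:blocks}
\calG^{\calF}(n)\cong\bigoplus_{\Theta,\,(\beta_v)}\ \bigotimes_{v\in\Theta}B^{\calF_v}(\In(v),\beta_v).
\end{equation}
Here $\Theta$ runs through the $[n]$-trees avoiding $\calF$, and $(\beta_v)$ through the families of boundaries leaving all the internal edges of $\Theta$ unmatched. The family $\calF_v$ consists of the sets of inputs of $v$ whose leaf sets have their union in $\calF$. The complex $B^{\calF_v}$ is the quotient of $B$ by the blocks which do not avoid $\calF_v$.

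By the K\"unneth formula, $H_1(\calG^\calF(n))$ vanishes as soon as every factor in \eqref{E:blocks} has an injective differential.

\medskip

Fix $(I,\beta)$ with $B(I,\beta)_1\neq0$. Then $|I|\ge3$, all legs receive their signals, and each mark lies in the content of exactly one leg. A {\sl labelling} $\lambda$ chooses an element of $\Lambda$ for each leaf at which $\beta$ records a label. Let $m(\lambda)\in\NN^\Lambda$ count the occurrences of the labels. We call $\beta$ {\sl closed} if all its signals are terminal. In that case the root leg carries $\top$, two leaves carry the marks, and $m(\lambda)\in\Delta_{|I|-2}$.

Once a tree, the position of the head and a labelling are given, there is exactly one way to decorate the other vertices by relays so as to get a block: the signals are propagated from the legs towards the head. This also determines the frame of the head. So an element $z\in B(I,\beta)_1$ is a family of vectors
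\[
c(T^\circ,\lambda)\in L^\Lambda,
\]
where $T^\circ$ is an $I$-tree with one ternary vertex and all other vertices binary.

Let $T$ be a binary $I$-tree, $v$ a vertex of $T$ and $\lambda$ a labelling, and let $\sigma$ be the resulting frame at $v$. The terms of $dz$ on $T$ with head $v$ come from the contractions $T/e$ of the internal edges $e$ adjacent to $v$. Put $c(T/e,\lambda)=0$ when $e$ is a leg. By \eqref{E:D}, the components of $dz$ in the four kinds of tests with frame $\sigma$ are
\begin{align}
t_{\sigma,e,e'}&:\quad c(T/e,\lambda)-c(T/e',\lambda),\label{E:t}\\
x_{\sigma,e,j,s}&:\quad c(T/e,\lambda)_s-c(T/e,\lambda[j\gets s])_{\lambda(j)},\label{E:x}\\
g_{\sigma,e}&:\quad \theta_{S(\sigma)}\big(c(T/e,\lambda)\big),\label{E:g}\\
a_\sigma&:\quad c(T/e,\lambda).\label{E:a}
\end{align}
In \eqref{E:x} the leaf $j$ is attached to the head. Changing its label therefore changes no relay, and the two terms do sit on the same monomial.

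\begin{lemm}\label{L:cycles}
Fix a binary $I$-tree $T$, and consider the condition that \eqref{E:t}, \eqref{E:x} and \eqref{E:g} vanish for all $v$, all $\lambda$ and all choices of indices.
\begin{itemize}
\item[(i)] If $\beta$ is not closed, the condition holds if and only if all the vectors $c(T/e,\lambda)$ are zero.
\item[(ii)] If $\beta$ is closed, it holds if and only if there is a solution $\gamma$ of level $|I|-1$ such that
\[
c(T/e,\lambda)_s=\gamma(m(\lambda)+\eps_s)
\]
for all internal edges $e$, all labellings $\lambda$ and all $s\in\Lambda$.
\end{itemize}
\end{lemm}

\begin{proof}
Every internal edge is an inner port at both its endpoints. So the vanishing of \eqref{E:t} says that $c(T/e,\lambda)$ takes a single value $c(\lambda)$ on all the internal edges and on all the legs with an inner signal. If such a leg exists then $c(\lambda)=0$. This proves (i).

Suppose that $\beta$ is closed. Every vertex is adjacent to an internal edge, because $|I|\ge3$. Regard $(\lambda,s)\mapsto c(\lambda)_s$ as a function of $|I|-1$ labels. The vanishing of \eqref{E:x} says that this function is invariant under exchanging the last variable with any other. These transpositions generate the symmetric group. So this is equivalent to $c(\lambda)_s=\gamma(m(\lambda)+\eps_s)$ for some map $\gamma:\Delta_{|I|-1}\to L$.

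Finally $S(\sigma)=\supp m(\lambda)$ at every vertex, and $m(\lambda)$ takes all values in $\Delta_{|I|-2}$. The vanishing of \eqref{E:g} is therefore exactly \eqref{E:rec}.
\end{proof}

\begin{prop}\label{P:inj}
For every recurrence $\theta$, all the partial compositions of $\calP_\theta$ are injective.
\end{prop}

\begin{proof}
We use Proposition~\ref{P:crit}(ii). When $\calF$ has one element, each family $\calF_v$ in \eqref{E:blocks} has at most one element. Let $z$ be a cycle of degree $1$ in a factor $B^{\calF_v}(I,\beta)$, and let $T^\circ$ avoid $\calF_v$. One of its three binary expansions, say $T$, also avoids $\calF_v$. If $\beta$ is not closed, Lemma~\ref{L:cycles} gives $c(T^\circ,\lambda)=0$.

Suppose that $\beta$ is closed, and denote the two marked leaves by $\alpha$ and $\omega$. A marked leaf $\mu$ can be moved to the root vertex by repeating the move $(\mu A)B\mapsto\mu(AB)$, where $A$ and $B$ are subtrees. The edges created in this way have leaf sets $Q\setminus\{\mu\}$, where $Q\ni\mu$ is the leaf set of a vertex of $T$.

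For at least one of the two marks, all the trees met along the way avoid $\calF_v$. Otherwise $\calF_v=\{J\}$, where $J$ is non-empty and contains neither mark, and both $J\cup\{\alpha\}$ and $J\cup\{\omega\}$ are leaf sets in $T$. This is impossible, since two leaf sets are nested or disjoint.

By Lemma~\ref{L:cycles}, $c(-,\lambda)$ takes a single value on the contractions of each tree of this sequence. Consecutive trees have a common contraction, so all these values agree. The root vertex of the last tree receives $\top$ and a mark, so the common value is zero by \eqref{E:a}. Hence $z=0$.
\end{proof}

\begin{theo}\label{T:main}
Let $n\ge3$. The non-symmetric operad $U\calP_\theta$ is free up to arity $n$ if and only if $\theta$ has no non-zero solution of level $N$ with $2\le N\le n-1$. In particular, it is free if and only if $\theta$ has no non-zero solution of level at least $2$.
\end{theo}

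\begin{proof}
Assume that there is no non-zero solution in the stated range. Consider a factor $B^{\calI_v}(I,\beta)$ in the decomposition \eqref{E:blocks} of $\calG^{\calI}(m)$, with $m\le n$. Then $|I|\le n$. Let $z$ be a cycle of degree $1$ in this factor, and let $T^\circ$ avoid $\calI_v$.

The three inputs of the ternary vertex of $T^\circ$ determine disjoint non-empty subsets $A_1,A_2,A_3$ of $[m]$. Choose $i_k\in A_k$, numbering the sets so that $i_1<i_2<i_3$. Then $A_1\cup A_3$ is not an interval, so the binary expansion $T$ which joins these two inputs avoids $\calI_v$. All its contractions avoid $\calI_v$ too, and the component of $dz$ on $T$ is zero. Lemma~\ref{L:cycles} and the assumption give $c(T^\circ,\lambda)=0$. Thus $z=0$ and $H_1(\calG^\calI(m))=0$. By Proposition~\ref{P:crit}(i), $U\calP_\theta$ is free up to arity $n$.

For the converse, it is enough to show that a non-zero solution $\gamma$ of level $n-1\ge2$ prevents freeness up to arity $n$. Let $\beta$ be the closed boundary on $[n]$ in which the leaf $1$ carries $\alpha$ and the leaf $n$ carries $\omega$. Define $z\in B([n],\beta)_1\subset\calG(n)$ by
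\[
c(T^\circ,\lambda)=c(\lambda):=\big(\gamma(m(\lambda)+\eps_s)\big)_{s\in\Lambda}\qquad\text{for all }T^\circ .
\]
By Lemma~\ref{L:cycles}, only the anchors survive in $dz$. They occur on the trees whose root vertex is adjacent to the leaf $1$ or to the leaf $n$. Since $dz$ is zero in $\calP_\theta$, we obtain the identity
\begin{equation}\label{E:relation}
\sum_\lambda a_{\sigma_\lambda}(c(\lambda))\circ_2p_\lambda=-\sum_\lambda a_{\sigma'_\lambda}(c(\lambda))\circ_1q_\lambda .
\end{equation}
Here $p_\lambda$ is the sum of all the binary trees on the leaves $2,\dots,n$, decorated by the relays which propagate the signals of these leaves to the output. The element $q_\lambda$ is defined in the same way on the leaves $1,\dots,n-1$. The frames $\sigma_\lambda$ and $\sigma'_\lambda$ are the resulting frames at the root vertex.

Monomials made of relays belong to the PBW basis, by Proposition~\ref{P:PBW}. Distinct labellings give distinct monomials, so the $p_\lambda$ are linearly independent in $\calP_\theta(n-1)$. Some $c(\lambda)$ is non-zero. By Proposition~\ref{P:inj}, the left side of \eqref{E:relation} is non-zero. Hence
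\[
\big(\calP_\theta(2)\circ_2\calP_\theta(n-1)\big)\cap\big(\calP_\theta(2)\circ_1\calP_\theta(n-1)\big)\ne0 .
\]
In a free non-symmetric operad, these two subspaces are spanned by the planar monomials having an edge with leaf set $\{2,\dots,n\}$, respectively $\{1,\dots,n-1\}$. For $n\ge3$ no tree has both edges, so the intersection is zero. Thus $U\calP_\theta$ is not free up to arity $n$.
\end{proof}

\begin{rem}
Take $\Lambda=\{s,u\}$ and $L=\kk^2$, and let $M(y_1,y_2)=(y_1+y_2,y_2)$. Impose $\gamma(m+\eps_s)=M\gamma(m+\eps_u)$ for every $m$. Require also that the first coordinate of $\gamma(m+\eps_u)$ vanish when $s\notin\supp m$, and that of $\gamma(m+\eps_s)$ when $u\notin\supp m$.

A solution of level $N$ is determined by $\gamma(N\eps_u)=(0,y)$, and then $\gamma(N\eps_s)=(Ny,y)$. So a non-zero solution exists if and only if $N=0$ in $\kk$. This gives one presentation over $\mathbb Z$, with the same PBW basis over all fields, whose non-symmetric operad is free in characteristic $0$ and has its first relation in arity $p+1$ in characteristic $p$.
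\end{rem}

\section{Non-symmetric freeness is undecidable}

It remains to write the run of a machine as a recurrence. The undecidability then follows from Theorem~\ref{T:main}.

A {\sl two-counter machine} has finitely many states, including an initial state $q_0$ and a halting state, and two counters with values in $\NN$. Each non-halting state carries one instruction, of one of two forms:
\begin{itemize}
\item add $1$ to counter $i$ and go to $q'$;
\item if counter $i$ is zero go to $q'$, and otherwise subtract $1$ from it and go to $q''$.
\end{itemize}
No algorithm decides whether such a machine halts when started in $q_0$ with both counters at zero \cite[Chapter~14]{Min}.

\begin{prop}\label{P:machine}
From a two-counter machine $\calM$ one can compute a recurrence $\theta(\calM)$ with integer coefficients such that, over any field, $\theta(\calM)$ has a non-zero solution of some level at least $2$ if and only if $\calM$ halts.
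\end{prop}

\begin{proof}
Let $\Lambda=\{f,1,2,w\}$. We view $\nu\in\Delta_N$ as a distribution of $N$ tokens among a stock of fuel $f$, the two counters, and a waste pile $w$.

The instructions give a finite set of {\sl transitions} $\tau$. Each goes from a state $\src\tau$ to a state $\tgt\tau$ and moves one token from $s_\tau\in\Lambda$ to $u_\tau\in\Lambda$. An increment of counter $i$ moves a token from $f$ to $i$. A decrement moves one from $i$ to $w$. A successful zero test moves one from $f$ to $w$. Put $Z_\tau=\{i\}$ for a zero test of counter $i$, and $Z_\tau=\emptyset$ otherwise. The transition $\tau$ sends $(\src\tau,\,m+\eps_{s_\tau})$ to $(\tgt\tau,\,m+\eps_{u_\tau})$, provided that $Z_\tau\cap\supp m=\emptyset$.

At most one transition applies to a given pair $(q,\nu)$, and each transition increases $h(\nu)=\nu_1+\nu_2+2\nu_w$. So there is a unique maximal run starting from $(q_0,N\eps_f)$, and it is finite. It follows the computation of $\calM$, and it can stop in a non-halting state only when $\nu_f=0$. Hence $\calM$ halts if and only if, for some $N\ge2$, this run never reaches $\nu_f=0$.

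Let $L$ have one coordinate for each transition, and one more, called $\iota$, with $\tgt\iota=q_0$. For every $m\in\Delta_{N-1}$ and every transition $\tau$ we impose
\begin{equation}\label{E:M1}
\gamma_\tau(m+\eps_{u_\tau})=
\begin{cases}
\displaystyle\sum_{\tgt\tau'=\src\tau}\gamma_{\tau'}(m+\eps_{s_\tau})&\text{if }Z_\tau\cap\supp m=\emptyset,\\
0&\text{otherwise},
\end{cases}
\end{equation}
where $\tau'$ is a transition or $\iota$. For every $\nu=m+\eps_s$, with $s\in\Lambda$, we also impose
\begin{gather}
\gamma_\tau(\nu)=0\ \text{ if }u_\tau\notin\supp\nu,\qquad
\gamma_\iota(\nu)=0\ \text{ if }\supp\nu\ne\{f\},\label{E:M2}\\
\gamma(\nu)=0\ \text{ if }f\notin\supp\nu.\label{E:M3}
\end{gather}
These are linear conditions on $(\gamma(m+\eps_s))_{s\in\Lambda}$, with integer coefficients depending only on $\supp m$. They define the recurrence $\theta(\calM)$.

By induction on $h(\nu)$, equations \eqref{E:M1} and \eqref{E:M2} have exactly one solution for each value of $y=\gamma_\iota(N\eps_f)$. In this solution $\gamma_\tau(\nu)=y$ if the run arrives at $\nu$ by the transition $\tau$, and $\gamma_\tau(\nu)=0$ otherwise. For $y\ne0$, it satisfies \eqref{E:M3} if and only if the run never reaches $\nu_f=0$.
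\end{proof}

\begin{theo}\label{T:undec}
From a two-counter machine $\calM$ one can compute a finite binary quadratic presentation, with integer coefficients, of a symmetric operad $\calP_\calM$ having the following properties over every field.
\begin{itemize}
\item[(i)] The given relations form a Gr\"obner basis. The operad $\calP_\calM$ is Koszul and $\calP_\calM^!(4)=0$.
\item[(ii)] All the partial compositions of $\calP_\calM$ are injective.
\item[(iii)] The non-symmetric operad $U\calP_\calM$ is free if and only if $\calM$ does not halt.
\end{itemize}
Consequently, over any field, no algorithm decides whether a binary quadratic PBW operad is free as a non-symmetric operad.
\end{theo}

\begin{proof}
Put $\calP_\calM=\calP_{\theta(\calM)}$. Property (i) is Proposition~\ref{P:PBW} together with Theorem~\ref{T:GB}. Property (ii) is Proposition~\ref{P:inj}. Property (iii) follows from Theorem~\ref{T:main} and Proposition~\ref{P:machine}.
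\end{proof}

\begin{coro}
Fix a field, and consider the binary quadratic PBW operads given by presentations with integer coefficients.
\begin{itemize}
\item[(i)] There is no computable function $b$ such that $U\calP$ is free whenever it is free up to arity $b(\dim\calP(2))$.
\item[(ii)] Any algorithm which accepts only presentations with $U\calP$ free fails to accept some presentation with $U\calP$ free.
\end{itemize}
\end{coro}

\begin{proof}
Freeness up to a given arity is decided by a rank computation over the prime field. A function $b$ as in (i) would therefore decide freeness. For (ii), suppose that an algorithm accepts exactly the presentations with $U\calP$ free. Running it in parallel with these rank computations, in increasing arities, would again decide freeness. Both conclusions contradict Theorem~\ref{T:undec}.
\end{proof}

\begin{rem}
By part (ii), no sufficient condition that is verified by a finite computation can account for all the free examples. This applies in particular to the existence of a finite path-lexicographic Gr\"obner basis with prime leading terms, which is the method used in \cite{Dot} for the Lie and pre-Lie operads.
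\end{rem}

\end{document}
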